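\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Lai}{\mathrm{La}^{*}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bool}[1]{2^{[#1]}}
\newcommand{\tth}{\pi^*}
\newcommand{\slth}{\Lambda^*}
\newcommand{\st}{\colon\,}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\nchn}{\binom{n}{\lfloor n/2 \rfloor}}
\newcommand{\good}{\mathbf{1}_{\mathrm{good}}}
\newcommand{\bad}{\mathbf{1}_{\mathrm{bad}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\title{Set families with a forbidden subposet of height two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a poset with $r$ elements and no $3$-element chain, and let $\F$ be a family of subsets of $\{1,\ldots,n\}$ with no induced copy of $P$. Lu and Milans proved that $\sum_{A\in\F} 1/\binom{n}{|A|} \le 4r+\sqrt{(32\ln 2)r}+6$. We give a short proof of the stronger bound $4r+4$. The proof is an induction on $n$ whose key step exchanges the first and last entries of a random permutation. The same argument also yields the bound $2r+O(\log r)$.
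\end{abstract}

\section{Introduction}

Forbidding a single pattern of inclusions severely limits the size of a set family. We study this limit for patterns with two levels.

Write $[n]=\{1,\ldots,n\}$, and let $2^T$ be the family of all subsets of $T$, ordered by inclusion. A \emph{copy} of a poset $P$ in a family $\F$ is a system $(F_p)_{p\in P}$ of members of $\F$ such that $F_p\subseteq F_q$ if and only if $p\le q$; these members are necessarily distinct. A family with no copy of $P$ is \emph{$P$-free}. The \emph{height} of $P$ is the number of elements in a longest chain. The \emph{Tur\'an function} $\Lai(n,P)$ is the size of a largest $P$-free subfamily of $\bool{n}$, and the \emph{Tur\'an threshold} is $\tth(P)=\limsup_{n\to\infty}\Lai(n,P)/\nchn$.

The theorems of Sperner~\cite{Sperner} and Erd\H{o}s~\cite{Erdos} determine $\Lai(n,P)$ when $P$ is a chain. Carroll and Katona~\cite{CK} found the Tur\'an threshold of the $3$-element fork, and Boehnlein and Jiang~\cite{BJ} found it for every poset whose Hasse diagram is a tree. In 2014, Lu and Milans~\cite{LM} proved that $\tth(P)\le 4r+O(\sqrt r)$ when $P$ has $r$ elements and height at most $2$. Methuku and P\'alv\"olgyi~\cite{MP} then showed that $\tth(P)$ is always finite, and Tomon~\cite{Tomon} bounded it by a polynomial in $|P|$ for each fixed height.

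Lu and Milans obtain their bound from a weighted inequality in the spirit of Lubell~\cite{Lubell}. The \emph{Lubell mass} of a family $\F\subseteq 2^T$ is
\[ \ell_T(\F)=\sum_{A\in\F}\frac{1}{\binom{|T|}{|A|}}, \]
and we drop the subscript when $T=[n]$. Equivalently, $\ell_T(\F)$ is the average number of members of $\F$ on a maximal chain of $2^T$. The \emph{strong Lubell threshold} $\slth(P)$ is the supremum of $\ell(\F)$ over all $n$ and all $P$-free $\F\subseteq\bool{n}$. No set has weight less than $1/\nchn$, so $\Lai(n,P)\le\slth(P)\nchn$ for every $n$. The main theorem of~\cite{LM} is that
\begin{equation}\label{eq:LM}
\slth(P)\le 4r+\sqrt{(32\ln 2)r}+6
\end{equation}
for $r$-element posets of height at most $2$. M\'eroueh~\cite{Meroueh} extended the method to show that $\slth(P)$ is finite for every poset. The general results in~\cite{Meroueh,MP,Tomon} do not give bounds linear in $r$, and we know of no earlier proof of~\eqref{eq:LM} other than the original one.

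In this article, we give a simpler proof of~\eqref{eq:LM}. We keep the way in which Lu and Milans build a copy of $P$: one level consists of sets that differ from a base set in a controlled way, and the other level comes from shattering. The difficulty is to find the base set. For this, Lu and Milans pass to one half of the Boolean lattice, discard the sets with few ``pivots'' by a level-by-level count, discard the sets with little mass below them, compute the mass lost under a projection, and optimize a parameter that balances these losses. We replace these steps with one induction, driven by an involution on permutations. As in~\cite{LM}, the only outside result needed is the Sauer--Shelah lemma.

Section~\ref{sec:bip} proves that $\slth(P)\le 4r+4$. In Section~\ref{sec:unbal}, which is not needed for~\eqref{eq:LM}, we observe that the larger level of $P$ costs only a logarithmic term.

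\section{Posets of Height 2}\label{sec:bip}

A family $\G$ \emph{shatters} a set $X$ if every subset of $X$ has the form $G\cap X$ with $G\in\G$. We use the following result of Sauer~\cite{Sauer}, Shelah~\cite{Shelah}, and Vapnik and Chervonenkis~\cite{VC}. Throughout, $d$ is a positive integer.

\begin{lemma}[Sauer--Shelah Lemma]\label{lem:SS}
If $\G\subseteq 2^T$ shatters no $d$-element set, then $|\G|\le\sum_{k<d}\binom{|T|}{k}$.
\end{lemma}

Its weighted form was noted in~\cite{LM}; we supply the proof.

\begin{cor}\label{cor:SS}
If $\G\subseteq 2^T$ shatters no $d$-element set, then $\ell_T(\G)\le 2d$.
\end{cor}
\begin{proof}
Let $\HH$ consist of the subsets of $T$ of size less than $d$ or more than $|T|-d$. Each set in $\HH$ weighs at least as much as each set outside $\HH$, and $|\G|\le|\HH|$ by Lemma~\ref{lem:SS}. Hence $\ell_T(\G)\le\ell_T(\HH)\le 2d$.
\end{proof}

A \emph{$d$-representation} of a poset $P$ is a copy $(X_p)_{p\in P}$ of $P$ among the subsets of a $d$-element set such that $X_p$ is a singleton whenever $p$ is not maximal. Only posets of height at most $2$ have such representations. Given $\F\subseteq\bool{n}$ and $A\subseteq[n]$, let
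\begin{align*}
N(A)&=\{x\in[n]-A\st F-A=\{x\}\mbox{ for some }F\in\F\},\\
\G_A&=\{F\cap N(A)\st F\in\F \mbox{ and } A\subseteq F\}.
\end{align*}
The elements of $N(A)$ play the role of the pivots of~\cite{LM}, or more exactly of the anti-pivots of~\cite{Meroueh}, but we do not require that $|F|=|A|$. The embedding of Lu and Milans works without this requirement.

\begin{lemma}\label{lem:embed}
Suppose that $P$ has a $d$-representation and that $\F\subseteq\bool{n}$ is $P$-free. For every $A\subseteq[n]$, the family $\G_A$ shatters no $d$-element set.
\end{lemma}
\begin{proof}
Suppose that $\G_A$ shatters a $d$-element set $X\subseteq N(A)$, and take a $d$-representation $(X_p)_{p\in P}$ on $X$. If $p$ is not maximal, then $X_p$ is a singleton in $N(A)$, and we choose $F_p\in\F$ with $F_p-A=X_p$. If $p$ is maximal, then shattering lets us choose $F_p\in\F$ with $A\subseteq F_p$ and $F_p\cap X=X_p$.

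In both cases $F_p\cap X=X_p$, so $F_p\subseteq F_q$ implies $p\le q$. Conversely, if $p<q$, then $q$ is maximal and $p$ is not, so $F_p\subseteq A\cup X_p\subseteq A\cup X_q\subseteq F_q$. Thus $(F_p)_{p\in P}$ is a copy of $P$ in $\F$, a contradiction.
\end{proof}

We come to the main step. It groups maximal chains according to where they first meet $\F$, a device used in~\cite{GLL} and~\cite{LM}. The new ingredient is the exchange of the first and last entries.

\begin{lemma}\label{lem:main}
If $P$ has a $d$-representation and $\F\subseteq\bool{n}$ is $P$-free, then $\ell(\F)\le 4d+4$.
\end{lemma}
\begin{proof}
We use induction on $n$. If $n\le 1$, then $\ell(\F)\le 2$, so let $n\ge 2$. Let $(y_1,\ldots,y_n)$ be a uniformly random permutation of $[n]$, and let $C_k=\{y_1,\ldots,y_k\}$. A \emph{hit} is a member of $\F$ among $C_1,\ldots,C_{n-1}$. If $Z$ is the number of hits, then $\ell(\F)\le 2+\E[Z]$. A permutation with first hit $A$ is \emph{good} if $y_n\in N(A)$ and \emph{bad} if $y_n\notin N(A)$. A permutation with no hit is neither, and it has $Z=0$.

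\medskip\noindent
\emph{At most half of the permutations are bad.}
Pair each permutation with the one obtained by exchanging $y_1$ and $y_n$. Suppose that both permutations in a pair have hits. By symmetry, we may write their first hits as
\[ A=\{y_1,y_2,\ldots,y_k\} \quad\mbox{and}\quad A'=\{y_n,y_2,\ldots,y_j\}, \quad\mbox{where } 1\le j\le k<n. \]
Since $A'\in\F$ and $A'-A=\{y_n\}$, the permutation $(y_1,\ldots,y_n)$ is good. So no pair consists of two bad permutations.

\medskip\noindent
\emph{Bad permutations contribute at most $2d+2$ to $\E[Z]$.}
Condition on the first hit $A$ and on the last entry $y_n$; together they decide whether the permutation is bad. Whether $A$ is the first hit depends only on the first $|A|$ entries, so $C_{|A|},\ldots,C_{n-1}$ is a uniformly random maximal chain from $A$ to $[n]-\{y_n\}$. This chain contains all the hits. The sets between $A$ and $[n]-\{y_n\}$ form a Boolean lattice of dimension less than $n$, in which the members of $\F$ form a $P$-free family. By induction, the conditional expectation of $Z$ is at most $4d+4$. Therefore $\E[Z\bad]\le\frac12(4d+4)$.

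\medskip\noindent
\emph{Good permutations contribute at most $2d$ to $\E[Z]$.}
Now condition only on the event $E_A$ that the first hit is $A$, and let $T=N(A)$. Given $y_1,\ldots,y_k$ with $k<n$, each of $y_n$ and $y_{k+1}$ is uniform on $[n]-C_k$. Hence
\[ \E[Z\good\mid E_A]=\sum_{k=|A|}^{n-1}\Pr[C_k\in\F,\ y_n\in T\mid E_A]
=\sum_{k=|A|}^{n-1}\Pr[C_k\in\F,\ y_{k+1}\in T\mid E_A]. \]
The last sum is the expected number of indices $k\ge|A|$ with $C_k\in\F$ and $y_{k+1}\in T$. For these indices the sets $C_k\cap T$ belong to $\G_A$, and they are distinct because the intersection with $T$ grows right after each of them. Since $T$ is disjoint from $A$, its elements appear in uniformly random order, so $\{C_k\cap T\st |A|\le k\le n\}$ is a uniformly random maximal chain of $2^T$. The sum is therefore at most $\ell_T(\G_A)$, which is at most $2d$ by Lemma~\ref{lem:embed} and Corollary~\ref{cor:SS}. Averaging over $A$ gives $\E[Z\good]\le 2d$.

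\medskip
Altogether, $\ell(\F)\le 2+(2d+2)+2d=4d+4$.
\end{proof}

The theorem of Lu and Milans follows, without its square root term.

\begin{theorem}\label{thm:main}
Every poset $P$ with $r$ elements and height at most $2$ satisfies $\slth(P)\le 4r+4$. In particular, $\Lai(n,P)\le(4r+4)\nchn$ for all $n$.
\end{theorem}
\begin{proof}
The sets $X_p=\{q\in P\st q\le p\}$ form a copy of $P$ in $2^P$. An element $p$ that is not maximal is minimal, and so $X_p=\{p\}$. Thus $P$ has an $r$-representation, and Lemma~\ref{lem:main} applies.
\end{proof}

\subsection{Lubell Thresholds of Unbalanced Posets}\label{sec:unbal}

The representation above spends one coordinate on each maximal element. It is more economical to label the maximal elements with an antichain of sets.

\begin{theorem}\label{thm:unbal}
Let $P$ be a poset with $r\ge 2$ elements and height at most $2$. Let $a$ be the number of non-maximal elements or the number of non-minimal elements, whichever is smaller. Then
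\[ \slth(P)\le 4a+8\ceil{\log_2 r}+4\le 2r+8\ceil{\log_2 r}+4. \]
\end{theorem}
\begin{proof}
No element is both non-maximal and non-minimal, so $a\le r/2$. Taking complements reverses inclusions and preserves Lubell mass, so $P$ and its dual have the same strong Lubell threshold. We may therefore assume that the set $L$ of non-maximal elements has size $a$.

Let $k=\ceil{\log_2 r}$, and let $W$ be a set of size $2k$ disjoint from $L$. Since $\binom{2k}{k}\ge 2^k\ge r$, we can assign distinct $k$-element sets $W_q\subseteq W$ to the maximal elements $q$. Let $X_p=\{p\}$ for $p\in L$, and let $X_q=W_q\cup\{p\in L\st p<q\}$ for maximal $q$. The sets $W_q$ are nonempty and pairwise incomparable, so the only inclusions between sets with different indices are $X_p\subseteq X_q$ for $p<q$. This is an $(a+2k)$-representation of $P$, and Lemma~\ref{lem:main} applies.
\end{proof}

For comparison, Tomon~\cite{Tomon}, who also works with $a+O(\log r)$ coordinates, bounds the Tur\'an threshold by a polynomial in $a$ and $\log r$; his result extends to products of longer chains.

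Each of the two growing terms in the first bound of Theorem~\ref{thm:unbal} is needed, up to a constant factor. The standard example on $2a$ elements has Tur\'an threshold at least $a-2$, as shown in~\cite{LM}. Also, with $k=\ceil{\log_2 r}$, the lattice $\bool{k-1}$ has Lubell mass $k$ and fewer than $r$ members, so $\slth(P)\ge\ceil{\log_2 r}$ for every $r$-element poset $P$.

\end{document}
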